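\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the discrete Pompeiu theorem on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite set $E\subset\R^2$ has the discrete Pompeiu property with respect
to rigid motions (isometries) if the zero function is the only
$f\colon\R^2\to\C$ whose values add up to zero on each image of $E$ under
these maps. Kiss, Laczkovich and Vincze established this property for
parallelograms and, in the case of isometries, for quadrangles with rational
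coordinates. Kiss and Laczkovich later proved it for all nonempty finite
sets, using a deep theorem of Diophantine approximation. We give a short
proof of the general result, in its weighted form. Apart from standard
consequences of Zorn's lemma, our only tool is the extension theorem for
valuations.
\end{abstract}

\section{Introduction}\label{s1}

The classical Pompeiu problem asks for which compact sets $E\subset\R^2$ a
continuous function is determined by its integrals over the congruent copies
of $E$. Polygons are such sets, and discs are not (see \cite{BST}).

In the discrete problem $E$ is finite and the integrals become sums. Let
$\mathcal G$ be a family of transformations of the plane. An $n$-tuple
$(a_1,\dots,a_n)$ of points has the {\it weighted discrete Pompeiu property
w.r.t.\ $\mathcal G$ if, for all complex weights $\alpha_1,\dots,\alpha_n$
with nonzero sum, the only function $f\colon\R^2\to\C$ satisfying
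\begin{equation}\label{e1}
\sum_{j=1}^n\alpha_jf(\sigma(a_j))=0
\end{equation}
for all $\sigma\in\mathcal G$ is $f\equiv0$.} If this is required only for
$\alpha_1=\dots=\alpha_n=1$, one speaks of the {\it discrete Pompeiu
property}. We work with the group of {\it rigid motions}, that is, of
orientation preserving isometries. A positive answer for this group carries
over to the larger groups of isometries and of direct similarities.

Zeilberger \cite{Ze} studied the question for translations of $\Z^n$. On the
plane, De Groote and Duerinckx \cite{GD} settled the unweighted problem for
direct similarities, and Katz, Krebs and Shaheen \cite{KKS} treated the
square under isometries. Kiss, Laczkovich and Vincze \cite{KLV} proved the
discrete Pompeiu property for parallelograms under rigid motions and for a
continuous family of quadrangles under isometries. They also proved the
weighted property for quadrangles with rational coordinates under
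isometries, for collinear sets with commensurable distances under rigid
motions, and for all finite sets under direct similarities. Their proof for
parallelograms combines spectral analysis on $\Z^n$, Rado's selection
principle and a theorem of Shader \cite{Sh} in Euclidean Ramsey theory.

Kiss and Laczkovich \cite{KL} then showed that every $n$-tuple in $\R^d$
$(d\ge2)$ has the weighted property w.r.t.\ rigid motions. Theirs is the
only earlier proof of the general statement that we know of. It uses spectral
analysis on countable groups and the bound of Evertse, Schlickewei and
Schmidt \cite{ESS} for linear equations in multiplicative groups, which rests
on the quantitative subspace theorem.

Our purpose is to give a simpler proof of their planar theorem
(Theorem \ref{t1}), and thereby of all five results of \cite{KLV} just
listed. It needs no Diophantine approximation, Ramsey theory or theorem of
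spectral analysis, and it treats all configurations alike. The main step is
a fact of linear algebra: a finite set of nonzero vectors can be rotated off
any proper $\Q$-linear subspace of the plane (Proposition \ref{p1}).
Combined with a valuation, this shows that an exponential solution of
\eqref{e1} has finitely many values on the unit circle. By the pigeonhole
principle such an exponential is constant, and then the weights must add up
to zero. The last section, which is not needed for the plane, extends the
argument to $\R^d$ and to arbitrary fields of values (Theorem \ref{t2}).

Several ideas are borrowed. The passage to exponential solutions is the
strategy of both \cite{KLV} and \cite{KL}, and our final pigeonhole step
shortens an argument in the proof of \cite[Lemma 4.6]{KLV}. The study of
ideals of Abelian group algebras through valuations goes back to Bergman
\cite{Be}; see also Bieri and Groves \cite{BG}. Ideals invariant under the
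whole multiplicative group of a field were investigated in \cite{BE} and
\cite{OPZ}. What we believe to be new is Proposition \ref{p1} and its
application to the Pompeiu problem.

\section{Preliminaries: exponential functions and valuations}\label{s2}

We regard the plane as $\C$ and write $S^1$ for the unit circle, so the rigid
motions are the maps $z\mapsto x+uz$ with $x\in\C$, $u\in S^1$. Every point
of the disc $|z|\le2$ is a sum of two elements of $S^1$. Hence every complex
number is a finite sum of elements of $S^1$.

Let $R$ be the complex group algebra of the plane. It has a basis $T_h$
$(h\in\C)$ with $T_hT_k=T_{h+k}$ and $T_0=1$, and it acts on functions by
$T_hf(x)=f(x+h)$. Recall that an ideal disjoint from a multiplicatively
closed set containing $1$ lies in a prime ideal disjoint from that set.

If $P$ is a prime ideal of $R$, then the field of fractions $K$ of $R/P$ is
an extension of $\C$. Let $g(h)$ be the image of $T_h$ in $K$. Then $g(0)=1$
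and $g(h+k)=g(h)g(k)$. We call $g\colon\C\to K^*$ the {\it exponential
belonging to $P$}. We do not require $K=\C$, and this is why spectral
analysis will not be needed.

A {\it valuation} of a field $K$ is a homomorphism $v$ of $K^*$ into a
totally ordered Abelian group such that $v(x+y)\ge\min(v(x),v(y))$ whenever
$x,y,x+y\ne0$. A nonempty sum of elements of $K^*$ with pairwise distinct
valuations is never zero. Indeed, otherwise the term of least valuation would
be minus the sum of terms of larger valuation.

Chevalley's extension theorem \cite[Section 3.1]{EP} states that {\it every
valuation of a field extends to any larger field, possibly with a larger
value group.} We use it as follows. If $K\supset\C$ and $\xi\in K$ is
transcendental over $\C$, then the order of vanishing at $\xi=0$ is a
valuation of $\C(\xi)$. So $K$ has a valuation $v$ with $v=0$ on $\C^*$ and
$v(\xi)>0$.

\section{Rational subspaces under rotations}\label{s3}

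In this section a {\it subspace} means a $\Q$-linear subspace of $\C$.

\begin{proposition}\label{p1}
Let $B\subset\C\setminus\{0\}$ be finite, and let $V$ be a subspace with
$1\notin V$. Then $uB\cap V=\emptyset$ for some $u\in S^1$.
\end{proposition}

Fix $B$, and call a subspace {\it blocking} if it meets $uB$ for every
$u\in S^1$. A number $c$ is a {\it multiplier} of $V$ if $cV\subset V$. The
next lemma allows us to add multipliers one at a time.

\begin{lemma}\label{l1}
Let $V$ be a blocking subspace, and let $t\in S^1$. Then there are blocking
subspaces $V^+$ and $V^-$ with $V^+\cap V^-\subset V$ such that $t$ and all
multipliers of $V$ are multipliers of both.
\end{lemma}

\begin{proof}
Choose $s\in S^1$ with $s^2=t$, and put
$$u_q=\frac{1-q\bar s}{1-qs}\in S^1\qquad(q=2,3,\dots).$$
Fix a nonprincipal ultrafilter on $\{2,3,\dots\}$; the words `almost all $q$'
will refer to it. Let
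$$W=\{x\in\C\colon xu_q\in V\text{ for almost all }q\}.$$
This is a subspace, and every multiplier of $V$ is a multiplier of $W$. It is
also blocking: given $u\in S^1$, for each $q$ there is a $b\in B$ with
$uu_qb\in V$, and since $B$ is finite, the same $b$ works for almost all $q$.

We claim that for $x\in W$ and $k\ge1$,
\begin{equation}\label{e2}
xt^k\in W\iff xt^j,\ x(s-\bar s)t^j\in V\ \text{ for all }0\le j<k.
\end{equation}
Since $(1-q^2t)u_q=(1+qs)(1-q\bar s)=1+q(s-\bar s)-q^2$, we have
$$xu_q-q^{2k}\,xt^ku_q
=x\bigl(1+q(s-\bar s)-q^2\bigr)\sum_{j=0}^{k-1}q^{2j}t^j .$$
As $x\in W$, it follows that $xt^k\in W$ if and only if the right hand side
lies in $V$ for almost all $q$. The right hand side is a polynomial in $q$.
By Lagrange interpolation at integer nodes, it lies in $V$ for almost all $q$
if and only if all its coefficients lie in $V$. The coefficients of the odd
powers of $q$ are $x(s-\bar s)t^j$ $(0\le j<k)$, and those of the even powers
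are
$$x,\qquad xt^j-xt^{j-1}\quad(0<j<k),\qquad -xt^{k-1}.$$
This proves \eqref{e2}.

For $x\in\C$ let $J(x)=\{k\in\Z\colon xt^k\in W\}$. The condition on the
right of \eqref{e2} remains true when $k$ is decreased. Applying this to
$xt^m$ with $m\in J(x)$, we see that {\it $J(x)$ is an interval of $\Z$}
(possibly empty or unbounded). Now put
\begin{align*}
V^+&=\{x\in\C\colon xt^{k}\in W\text{ for all large }k\},\\
V^-&=\{x\in\C\colon xt^{-k}\in W\text{ for all large }k\}.
\end{align*}
These are subspaces, and $t$ and all multipliers of $W$ are multipliers of
both. If $u\in S^1$, then the finitely many intervals $J(ub)$ $(b\in B)$
cover $\Z$, because $W$ is blocking. One of them is unbounded above and one
is unbounded below, so $V^+$ and $V^-$ are blocking. Finally, if
$x\in V^+\cap V^-$, then the interval $J(x)$ is all of $\Z$. Thus
$x,xt\in W$, and \eqref{e2} gives $x\in V$.
\end{proof}

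\begin{proof}[Proof of Proposition \ref{p1}]
Suppose that $V$ is blocking. Choose $t_1,\dots,t_r\in S^1$ such that each
$1/b$ $(b\in B)$ is a sum of some of them. Apply Lemma \ref{l1} with
$t_1,\dots,t_r$ in turn, each time keeping one of the two new subspaces that
does not contain $1$. We arrive at a blocking subspace $V'$ with
$1\notin V'$ for which every $t_i$, and hence every $1/b$, is a multiplier.
But $V'$ contains some $b\in B$, so it contains $(1/b)\cdot b=1$, a
contradiction.
\end{proof}

\begin{remark}
For configurations with rational coordinates Lemma \ref{l1} can be skipped,
as only the case $B\subset\Q(i)$ is needed. Since $S^1\cap\Q(i)$ is infinite,
a blocking subspace contains $ub$ and $u'b$ for some $b\in B$ and
$u,u'\in S^1\cap\Q(i)$ with $u'\ne\pm u$. These two numbers span $\Q(i)$
over $\Q$, so the subspace contains $1$.
\end{remark}

\section{Finite sets under rigid motions}\label{s4}

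\begin{theorem}\label{t1}
Let $a_1,\dots,a_n\in\R^2$, and let $\alpha_1,\dots,\alpha_n$ be complex
numbers with $\sum_{j=1}^n\alpha_j\ne0$. If $f\colon\R^2\to\C$ satisfies
\eqref{e1} for every rigid motion $\sigma$, then $f\equiv0$.
\end{theorem}

After merging equal points and discarding zero weights, we may assume that
the $a_j$ are distinct and the $\alpha_j$ are nonzero. Let $I$ be the ideal
of $R$ generated by the elements
$$\sum_{j=1}^n\alpha_jT_{ua_j}\qquad(u\in S^1).$$
By \eqref{e1}, every element of $I$ annihilates $f$, so it suffices to show
that $1\in I$. Note that the exponential $g$ belonging to any prime ideal
$P\supset I$ satisfies
\begin{equation}\label{e3}
\sum_{j=1}^n\alpha_jg(ua_j)=0\qquad(u\in S^1).
\end{equation}

\begin{lemma}\label{l2}
There is a nonzero polynomial $p\in\C[X]$ such that $p(T_u)\in I$ for every
$u\in S^1$.
\end{lemma}

\begin{proof}
The automorphisms $T_h\mapsto T_{uh}$ $(u\in S^1)$ of $R$ preserve $I$, so it
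is enough to find $p\ne0$ with $p(T_1)\in I$. Suppose there is none. Then
some prime ideal $P\supset I$ is disjoint from the multiplicatively closed
set $\{p(T_1)\colon p\ne0\}$. If $g\colon\C\to K^*$ is the exponential
belonging to $P$, this means that $g(1)$ is transcendental over $\C$. Take a
valuation $v$ of $K$ with $v=0$ on $\C^*$ and $v(g(1))>0$, and put
$$V=\{h\in\C\colon v(g(h))=0\}.$$
The map $v\circ g$ is additive and ordered groups are torsion free, so $V$ is
a $\Q$-linear subspace. Also $1\notin V$. By Proposition \ref{p1} there is a
$u\in S^1$ such that $u(a_j-a_k)\notin V$ whenever $j\ne k$. For this $u$ the
terms of the sum in \eqref{e3} have pairwise distinct valuations. Hence the
sum is not zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that $1\notin I$, and let $g$ be the exponential belonging to a prime
ideal containing $I$. By Lemma \ref{l2}, all values of $g$ on $S^1$ are roots
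of $p$. Therefore $g$ takes only finitely many values, say $N$, on the disc
$D=\{z\colon|z|\le2\}=S^1+S^1$.

Let $h\in D$ and $w=h/N!$. The points $0,w,\dots,Nw$ lie in $D$, so two of
the powers $g(w)^0,\dots,g(w)^N$ coincide. Thus $g(w)$ is a root of unity of
order at most $N$, and $g(h)=g(w)^{N!}=1$. Since $D$ generates the additive
group $\C$, we get $g\equiv1$. Now \eqref{e3} reads
$\sum_{j=1}^n\alpha_j=0$, contrary to the hypothesis.
\end{proof}

\section{Higher dimensions and other fields}\label{s5}

The proof used no property of the field of values, and the sum of the weights
entered only in its last line. This leads to the following extension. For
$F=\C$, part (i) is the theorem of Kiss and Laczkovich \cite{KL} in all
dimensions.

\begin{theorem}\label{t2}
Let $d\ge2$, $n\ge1$, and let $F$ be a field. Let $a_1,\dots,a_n\in\R^d$ be
distinct, let $\alpha_1,\dots,\alpha_n\in F^*$, and suppose that
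$f\colon\R^d\to F$ satisfies \eqref{e1} for every rigid motion $\sigma$ of
$\R^d$.
\begin{itemize}
\item[{\rm (i)}] If $\sum_{j=1}^n\alpha_j\ne0$, then $f\equiv0$.
\item[{\rm (ii)}] In any case there is an $m$ such that $(T_h-1)^mf\equiv0$
for all $h\in\R^d$. If $F$ has positive characteristic, then $f$ is constant.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\R^d=\C\times\R^{d-2}$ and $e=(1,0)$. We first extend
Proposition \ref{p1}: {\it if $B\subset\R^d\setminus\{0\}$ is finite and $V$
is a $\Q$-linear subspace of $\R^d$ with $e\notin V$, then
$\rho B\cap V=\emptyset$ for some $\rho\in SO(d)$.}

Suppose not. After rotating $B$ we may assume that $b'\ne0$ for every
$(b',b'')\in B$. Fix $u\in S^1$. For each $\gamma\in S^1\cap\Q(i)$ there is a
$(b',b'')\in B$ with $(\gamma ub',b'')\in V$, and some three distinct numbers
$\gamma_1,\gamma_2,\gamma_3$ share the same element of $B$. As in
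\cite[Section 4]{KL}, we use the fact that three points of a circle are not
collinear. Thus $1$ is a rational linear combination of $\gamma_2-\gamma_1$
and $\gamma_3-\gamma_1$, and so $(ub',0)\in V$. Since $u$ was arbitrary, the
subspace $\{z\in\C\colon(z,0)\in V\}$ and the set
$\{b'\colon(b',b'')\in B\}$ contradict Proposition \ref{p1}.

Now let $R$ be the group algebra of $\R^d$ over $F$, and let $I$ be generated
by the elements $\sum_j\alpha_jT_{\rho a_j}$ $(\rho\in SO(d))$. Repeat the
proof of Lemma \ref{l2} with coefficients in $F$, with $e$ in place of the
point $1$, and with $SO(d)$ as the group of rotations. It gives a nonzero
$p\in F[X]$ with $p(T_u)\in I$ for every unit vector $u$. Every vector of
length at most $2$ is a sum of two unit vectors, so the proof of
Theorem \ref{t1} shows that $g\equiv1$ for every prime ideal $P\supset I$.
If $\sum_j\alpha_j\ne0$, there can be no such $P$, and (i) follows.

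In general, $T_e-1$ lies in every prime ideal containing $I$. Hence
$(T_e-1)^k\in I$ for some $k\ge1$, and by rotation $(T_u-1)^k\in I$ for all
unit vectors $u$. The identity
$$T_{u+u'}-1=T_{u'}(T_u-1)+(T_{u'}-1)$$
gives $(T_h-1)^{2k}\in I$ for $|h|\le2$. This extends to all $h$, because
$T_h-1$ divides $T_{rh}-1$ for every positive integer $r$. Thus we may take
$m=2k$. If $F$ has positive characteristic, let $r\ge m$ be a power of the
characteristic. Then $T_h-1=(T_{h/r}-1)^r\in I$ for every $h$, and $f$ is
constant.
\end{proof}

\end{document}
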